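\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\lcm}{{\rm lcm}}
\newcommand{\ddiv}{{\rm div}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Fewer than $3^n$ permutations with an lcm constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for large $n$, fewer than $3^n$ permutations $\pi$ of $\{1,\dots,n\}$ have $\lcm[j,\pi(j)]\le n$ for every $j$. Pomerance had the bound $13.6^n$, and McNew lowered it to $3.364^n$. We also sharpen the error term in McNew's asymptotic formula for the logarithm of this count, and in its analogue for divisibility.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{P}, Pomerance studied two families of permutations $\pi$ of $[n]=\{1,\dots,n\}$. The family $S_\lcm(n)$ is defined by asking that $\lcm[j,\pi(j)]\le n$ for all $j$, and its subfamily $S_\ddiv(n)$ by asking that one of $j,\pi(j)$ always divide the other. He showed that both have exponential size, his upper bound being $\#S_\lcm(n)\le e^{2.61n}$ for large $n$, and he conjectured that the limits
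\[
c_l=\lim_{n\to\infty}(\#S_\lcm(n))^{1/n},\qquad c_d=\lim_{n\to\infty}(\#S_\ddiv(n))^{1/n}
\]
exist. McNew \cite{M2}, building on \cite{M1}, proved the conjecture in the form
\begin{equation}\label{eq:asy}
\log\#S_\lcm(n)=n\log c_l+O_\epsilon\Big(n\exp\big(-(C-\epsilon)\sqrt{\log n\log\log n}\,\big)\Big)
\end{equation}
with $C=1$, and likewise for $S_\ddiv(n)$. By computing many permanents of order up to $50$, he also found that
\[
2.30136<c_l<3.36352,\qquad 2.06912<c_d<2.69390.
\]
These appear to be the best results to date.

Here we prove that
\[
c_l<2.994,
\]
so that the exponent $2.61$ can be replaced by $1.0965$. We also prove \eqref{eq:asy}, for both families, with $C=\sqrt2$.

For the first result we view $\#S_\lcm(n)$ as a permanent. An inequality of Laddha and Pittu \cite{LP} lets us remove $7/15$ of the rows and columns, corresponding to integers with few large divisors, at the cost of increasing some remaining entries. What is left is bounded by an entropy form of Br\`egman's inequality \cite{B}. No permanent of order above $4$ has to be evaluated. For the second result we keep McNew's decomposition of the count, but average over $n$ in a short interval before sieving.

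We do not determine $c_l$, nor do we improve the lower bounds or the numerical upper bound for $c_d$. We have also been unable to decide whether the error in \eqref{eq:asy} is $O(n^{1-\delta})$ for some $\delta>0$.

\section{Two inequalities for permanents}

The first inequality is due to Laddha and Pittu \cite{LP}. We include a short proof by switching along a path, a device also used in \cite{M2}, where it is credited to Petrov.

\begin{lemma}\label{lem:schur}
Let $A$ be a nonnegative matrix with rows and columns indexed by a disjoint union $E\cup K$, and suppose $P=\per A_{EE}>0$. Let $P(I|J)$ be the permanent of $A_{EE}$ with rows $I$ and columns $J$ deleted, and define the permanental inverse $G$ of $A_{EE}$ by $G(j,i)=P(i|j)/P$. Then
\[
\per A\le P\cdot\per(A_{KK}+A_{KE}\,G\,A_{EK}).
\]
\end{lemma}

\begin{proof}
Fix $i\in I$ and superimpose a matching counted by $P$ on one counted by $P(I|J)$. The alternating path from row $i$ ends at a column $j\in J$. Exchanging the two matchings along this path is reversible and preserves the product of their weights. So
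\[
P\cdot P(I|J)\le\sum_{j\in J}P(i|j)\,P(I\setminus\{i\}\,|\,J\setminus\{j\}),
\]
and $P(I|J)\le P\per G_{JI}$ by induction. Now group the terms of $\per A$ by the entries they use outside $A_{EE}$. Each group is the product of those entries times some $P(I|J)$. The expansion of $\per(A_{KK}+A_{KE}GA_{EK})$ contains the same product times $\per G_{JI}$, and its other terms are nonnegative.
\end{proof}

For the second inequality we expose a permutation in random order. This is the method of Radhakrishnan \cite{R}, and \eqref{eq:AR} below is the version of Anari and Rezaei \cite{AR}. Closely related extensions of Br\`egman's inequality are treated in the recent preprint \cite{RO}, and we claim no priority for the next lemma.

\begin{lemma}\label{lem:ent}
Let $\pi$ be a random permutation of a finite set, with any distribution, and let $p_{jk}$ be the probability that $\pi(j)=k$. Its entropy satisfies
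\[
H(\pi)\le\sum_{j,k}\psi(p_{jk}),\quad\text{where }\psi(p)=p^2\log\Gamma(1+1/p),\quad\psi(0)=0.
\]
\end{lemma}

\begin{proof}
Reveal the values $\pi(j)$ in a uniformly random order. When $j$ is reached, apply Gibbs' inequality with the distribution on the unused values $k$ that is proportional to $p_{jk}$. For each fixed $\pi$, the induced order on the values is uniform. Hence
\begin{equation}\label{eq:AR}
H(\pi)\le\sum_j\sum_kp_{jk}\,\mathbb E\log(T_{jk}/p_{jk}),
\end{equation}
where $T_{jk}$ is the sum of $p_{jl}$ over those $l$ not preceding $k$ in a random order.

Fix $j$, drop it from the notation, and discard those $k$ with $p_k=0$. For $y>0$ put
\[
v_k=1-e^{-p_ky},\qquad I_k=\int_0^1\prod_{l\ne k}(1-tv_l)\,dt,\qquad\theta_k=v_kI_k/p_k.
\]
Generating the order by independent uniform variables gives $\mathbb E\,e^{-T_ky}=e^{-p_ky}I_k$. Also $\sum_kp_k\theta_k=1-\prod_k(1-v_k)=1-e^{-y}$.

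If $k\ne l$ and $p_k\le p_l$, then
\[
\theta_k-\theta_l=\int_0^1\Big(\frac{v_k}{p_k}(1-tv_l)-\frac{v_l}{p_l}(1-tv_k)\Big)\prod_{m\ne k,l}(1-tv_m)\,dt.
\]
The first factor is linear and nonincreasing in $t$. It is nonnegative at $t=1/2$, because $\tanh(py/2)/p$ decreases with $p$. The product is positive and nonincreasing, so $\theta_k\ge\theta_l$ by Chebyshev's integral inequality. Since $p/(e^{py}-1)$ also decreases with $p$, Chebyshev's sum inequality with weights $p_k$ gives
\[
\sum_kp_ke^{-p_ky}I_k=\sum_kp_k\theta_k\frac{p_k}{e^{p_ky}-1}\ge(1-e^{-y})\sum_k\frac{p_k^2}{e^{p_ky}-1}.
\]
As $\log(T/p)=\int_0^\infty(e^{-py}-e^{-Ty})\,dy/y$, the inner sum in \eqref{eq:AR} is at most
\[
\sum_k\int_0^\infty\Big(p_ke^{-p_ky}-p_k^2\frac{1-e^{-y}}{e^{p_ky}-1}\Big)\frac{dy}y.
\]
This equals $\sum_k\psi(p_k)$, by the substitution $w=p_ky$ and Malmst\'en's formula
\[
\log\Gamma(1+d)=\int_0^\infty\Big(de^{-w}-\frac{1-e^{-dw}}{e^w-1}\Big)\frac{dw}w.\qedhere
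\]
\end{proof}

We use this in a polynomial form, which is easy to average over integers.

\begin{lemma}\label{lem:poly}
Let $f(z)=0.137z+0.054z^2+0.0115z^5$. For a nonnegative matrix $B$ with $\per B>0$ and any positive numbers $u_j$,
\[
\log\per B\le\sum_{j,k}f(B_{jk}u_ju_k)-2\sum_j\log u_j.
\]
\end{lemma}

\begin{proof}
Put $z_{jk}=B_{jk}u_ju_k$ and choose $\pi$ with probability proportional to $\prod_jz_{j\pi(j)}$. Then
\[
\log\per B+2\sum_j\log u_j=H(\pi)+\sum_{j,k}p_{jk}\log z_{jk}.
\]
With $\ell=\log(2\pi/p)$, Stirling's inequality gives
\[
\psi(p)\le\phi(p):=-p\log p-p+p^2\ell/2+p^3/12.
\]
Define $g$ by $zg(z)=\max_{0<p\le1}(\phi(p)+p\log z)$, and let $h(z)=f(z)/z$. By Lemma \ref{lem:ent} it suffices to prove that $g\le h$.

The function $\phi''=-1/p+\ell-3/2+p/2$ is increasing and is negative at $1$, so $\phi$ is concave. Thus the maximum occurs at $p$ when
\[
z=z(p):=p\exp(2-p\ell+p/2-p^2/4),
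\]
and at $1$ when $z\ge z(1)$. The latter range is settled by noting that $\phi(1)<0.003$, while the convex function $f(z)-\log z$ has minimum greater than $0.006$, attained near $z=1.556$. For $z=z(p)$ we find that
\[
zg(z)=p-\tfrac12p^2(\ell-1)-\tfrac16p^3,\qquad g'(z)=\tfrac12(\ell-1+p/3)\,e^{-4+2p\ell-p+p^2/2},
\]
and we have the following values.
\[
\begin{array}{c|cccccc}
p&0.05&0.1&0.2&0.3&0.5&1\\ \hline
z(p)&0.2973&0.5122&0.8115&1.0110&1.2571&1.5100\\
h-g\text{ exceeds}&0.0011&0.0011&0.0012&0.0022&0.0046&0.0038
\end{array}
\]

For $p\le0.05$ we have $\log(2e^4g')\ge\log(\ell-1)+8.6p>1.72$, since the middle expression is convex and lies above its tangent at $p=0.026$. So $g'>0.051$ in this range. As $g(z(0.05))<0.1521$, it follows that $g(z)<0.137+0.051z<h(z)$.

For $p\ge0.05$ the function $g$ is convex. Indeed, $g'$ increases wherever
\[
p(2\ell-3+p)\cdot(\ell-1+p/3)>1.
\]
The factor before the dot increases with $p$ and the factor after it decreases, so this inequality follows from their values at $p=0.05,\,0.1,\,0.3,\,1$. Between consecutive tabulated points $z_1<z_2$, then, $g$ lies below its chord, while $h$ lies below its chord by at most $0.138z_2^2(z_2-z_1)^2/8$. In each case this is less than both tabulated margins.
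\end{proof}

\section{An upper bound for $\#S_\lcm(n)$}

\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, then $\#S_\lcm(n)\le e^{1.0965n}<2.994^n$.
\end{theorem}

\begin{proof}
The count is the permanent of the $0$--$1$ matrix $A$ that records when $\lcm[j,k]\le n$. Throughout, $s,s',m,m',L$ have no prime factor above $3$, and $r,r',a,b,c,q$ are coprime to $6$. Each integer is uniquely of the form $rs$.

\medskip\noindent\emph{Removing rows and columns.}
Let $E_y=\{s:s\le y\}$ for $y<5$. For $y\ge5$, let $E_y$ consist of the power of $3$ in $(y/2,y]$, if there is one. Put
\[
E=\{rs:s\in E_{n/r}\},\qquad K=[n]\setminus E.
\]
All members of $E$ exceed $n/5$. So if $rm\in E$ and $\lcm[rm,r's']\le n$, then $r'\mid r$. In particular $A_{EE}$ is block diagonal, with blocks indexed by the sets $rE_{n/r}$. The blocks of orders $1,2,3,4$ have permanents $1,2,3,8$, so for large $n$,
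\begin{equation}\label{eq:E}
\log\per A_{EE}=\frac n3\Big(\frac{\log2}6+\frac{\log3}{12}+\frac{\log8}{20}\Big)+O(1)<0.1037n.
\end{equation}

Let $A_y(s,s')$ be $1$ if $\lcm[s,s']\le y$, and $0$ otherwise. Let $G_y$ be the permanental inverse of its restriction to $E_y$, and put
\[
M_y(s,s')=\sum_{m,m'\in E_y}A_y(s,m)G_y(m,m')A_y(m',s').
\]
For $\lfloor y\rfloor=1,2,3,4$, this is supported on $s,s'\le y$, where it equals
\[
(1),\quad\begin{pmatrix}2&2\\2&2\end{pmatrix},\quad
\frac13\begin{pmatrix}11&7&7\\7&5&4\\7&4&5\end{pmatrix},\quad
\frac14\begin{pmatrix}20&14&10&14\\14&11&6&11\\10&6&6&6\\14&11&6&11\end{pmatrix}.
\]
For $y\ge5$ it is $1$ if $s,s'$ both divide a member of $E_y$, and $0$ otherwise. Lemma \ref{lem:schur} gives $\per A\le\per A_{EE}\per B$, where the entry of $B$ at $rs,r's'\in K$ is
\[
B_y(s,s')=A_y(s,s')+\sum_qM_{y/q}(s,s'),\qquad y=n/\lcm[r,r'].
\]

Write $\tau=y/\max(s,s')$. Then $B_y(s,s')=0$ for $\tau<1$, and always
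\begin{equation}\label{eq:B}
B_y(s,s')\le0.72\tau+9.
\end{equation}
To see this, note that an interval of length $w$ contains at most $(w+4)/3$ values of $q$, and that the upward jumps in the sequence $0,M_1(s,s'),\dots,M_4(s,s')$ total at most $5$. So the terms with $y/q<5$ contribute at most
\[
\frac y3\sum_{t=1}^4\frac{M_t(s,s')}{t(t+1)}+\frac{20}3\le0.47\tau+\frac{20}3.
\]
The other nonzero terms in the sum over $q$ equal $1$ and correspond to distinct odd integers in $(\tau/2,\tau]$, of which there are at most $\tau/4+1$.

\medskip\noindent\emph{The weights.}
Define $\gamma_s$ and $\alpha_s$ by
\[
\begin{array}{c|cccccc}
\gcd(s,12)&1&2&3&4&6&12\\ \hline
\gamma_s&2.75&2.35&2.1&2.15&2&1.85\\
\alpha_s&&&&1.05&1.03&0.98
\end{array}
\]
For $0<x\le1$ let $V_s(x)=\gamma_sx^{4/5}$. Put $U_s(x)=0$ if $s\in E_{s/x}$, and otherwise put
\[
U_s(x)=\begin{cases}V_s(x),&x\le1/3,\\ \alpha_{2s},&1/3<x\le1/2,\\ \alpha_s,&x>1/2.\end{cases}
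\]
The blank entries are never needed. Let $\eta(r)=\prod_{p\mid r}\eta_p$, where $\eta_5=0.93$, $\eta_7=0.95$, and $\eta_p=1$ for primes $p>7$. For $j=rs$ we take $u_j=\eta(r)U_s(j/n)$, which is positive on $K$ and zero on $E$. Counting by residue classes, $n^{-1}\sum_{j\in K}\log u_j$ tends to
\begin{multline}\label{eq:logs}
\frac{19\log1.05}{180}+\frac{5\log(1.03\cdot0.98)}{72}+\frac{\log2.75}{15}+\frac{\log(2.35\cdot2.1\cdot2.15)}{18}+\frac{\log(2\cdot1.85)}{36}\\
-\frac45\Big(\frac{1+\log5}{15}+\frac{2+2\log3}9\Big)+\frac8{15}\Big(\frac{\log0.93}5+\frac{\log0.95}7\Big)>-0.28315.
\end{multline}
To apply Lemma \ref{lem:poly}, it remains to bound
\[
\Sigma_\kappa=\lim_{n\to\infty}\frac1n\sum_{j,k\in K}(B_{jk}u_ju_k)^\kappa\qquad(\kappa=1,2,5).
\]

\medskip\noindent\emph{A formula for $\Sigma_\kappa$.}
Put $\beta=4\kappa/5$. Write $j=bcs$ and $k=abs'$ with $\gcd(a,c)=1$, so that $y=n/(abc)$. For fixed $a,c,s,s'$, the sum over $b$ is a Riemann sum in each residue class modulo $210$. Its contribution to $\Sigma_\kappa$ is
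\[
\frac{\nu(a,c)}{3ac}\int_{\max(s,s')}^\infty\Big(B_y(s,s')\,U_s\Big(\frac s{ay}\Big)U_{s'}\Big(\frac{s'}{cy}\Big)\Big)^\kappa\frac{dy}{y^2},
\]
where $\nu(a,c)$ is the mean of $(\eta(ab)\eta(bc))^\kappa$ over $b$. We may sum these limits. Indeed, by \eqref{eq:B} the contribution is $O((ac)^{-9/5}/\max(s,s'))$ uniformly in $n$, and this is summable.

If $a>1$, then $a\ge5$, and so $U_s(s/(ay))=a^{-4/5}V_s(s/y)$. The same holds for $c$. Let $X,Y,Z$ be the sums of $\nu(a,c)(ac)^{-1-\beta}$ over $a=c=1$, over all pairs with $c=1$, and over all coprime pairs, respectively. Then
\[
X=\prod_{p\ge5}x_p,\qquad Y=\prod_{p\ge5}(x_p+d_p),\qquad Z=\prod_{p\ge5}(x_p+2d_p),
\]
where
\[
x_p=1-\frac{1-\eta_p^{2\kappa}}p,\qquad d_p=\frac{\eta_p^\kappa}{p^{1+\beta}-1}\Big(1-\frac{1-\eta_p^\kappa}p\Big).
\]
Apart from the factors at $p\le7$, the products $Y$ and $Z$ are $\zeta(1+\beta)$ and $\zeta(1+\beta)^2/\zeta(2+2\beta)$. Put $W=Z-2Y+X$ and
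\[
[P,Q]_C=\sum_{s,s'}\int_{\max(s,s')}^\infty C_y(s,s')\big(P_s(s/y)Q_{s'}(s'/y)\big)^\kappa\frac{dy}{y^2}.
\]
We have shown that, with $C_y(s,s')=B_y(s,s')^\kappa$,
\begin{equation}\label{eq:sigma}
\Sigma_\kappa=\tfrac13\big(X[U,U]_C+2(Y-X)[U,V]_C+W[V,V]_C\big).
\end{equation}
This is linear in $C$, and we treat $A_y$ and $B_y^\kappa-A_y$ in turn.

\medskip\noindent\emph{The contribution of $A_y$.}
The pairs with $\lcm[s,s']=L$ contribute
\[
\frac1L\sum_{\lcm[s,s']=L}\int_0^1\big(P_s(zs/L)Q_{s'}(zs'/L)\big)^\kappa dz
\]
to $[P,Q]_A$. Here $U_s(zs/L)=0$ if $z>L/5$. For $z\le L/5$ it equals $V_s(zs/L)$, except possibly when $s=L$ and $z>1/3$, or $s=L/2$ and $z>2/3$. So the integrals are elementary and the sums over $L$ are geometric series. Table \ref{Ta:L} gives the results.

\begin{table}[ht]
\footnotesize
\caption{Contributions to $[U,U]_A$ and $[U,V]_A$, where $i\ge3$ and $l\ge1$. Entries below the middle rule are upper bounds.}
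\label{Ta:L}
\begin{tabular}{|c|rr|rr|rr|}\hline
&\multicolumn{2}{c|}{$\kappa=1$}&\multicolumn{2}{c|}{$\kappa=2$}&\multicolumn{2}{c|}{$\kappa=5$}\\
$L$&$[U,U]$&$[U,V]$&$[U,U]$&$[U,V]$&$[U,U]$&$[U,V]$\\ \hline
$1$&.0443&.0443&.016&.016&.001&.00\\
$2$&.2294&.2296&.146&.146&.088&.09\\
$3$&.1916&.2236&.125&.157&.086&.12\\
$4$&.5570&.6544&.450&.690&.401&1.89\\
$2^i$&.9331&1.2012&.689&1.338&.626&6.09\\
$3^{l+1}$&.1062&.2619&.056&.218&.040&.44\\
$2\cdot3^l$&1.2346&1.4832&.873&1.455&.633&4.52\\
$4\cdot3^l$&.7529&.8787&.425&.666&.200&1.22\\
$2^i3^l$&.8751&1.0117&.427&.662&.192&1.17\\ \hline
total&4.9243&5.9887&3.208&5.349&2.268&15.6\\
$[V,V]_A$&\multicolumn{2}{c|}{14.12}&\multicolumn{2}{c|}{33.9}&\multicolumn{2}{c|}{3410}\\
$X$&\multicolumn{2}{c|}{.95943}&\multicolumn{2}{c|}{.92445}&\multicolumn{2}{c|}{.8454}\\
$Y-X$&\multicolumn{2}{c|}{.14470}&\multicolumn{2}{c|}{.02327}&\multicolumn{2}{c|}{.00025}\\
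$W$&\multicolumn{2}{c|}{.01685}&\multicolumn{2}{c|}{.00037}&\multicolumn{2}{c|}{$3\cdot10^{-8}$}\\ \hline
\end{tabular}
\end{table}

Thus $A_y$ contributes less than $2.232$, $1.076$, $0.642$ to $\Sigma_1$, $\Sigma_2$, $\Sigma_5$, respectively.

\medskip\noindent\emph{The rest of $\Sigma_1$.}
If $q>1$ and $M_{y/q}(s,s')\ne0$, then $s/y,s'/y\le1/5$, so $U$ agrees with $V$. Rescaling $y$, we see that $B_y-A_y$ contributes
\[
\tfrac13\Big(X[U,U]_M+2(Y-X)[U,V]_M+\Big(W+Z\sum_{q>1}q^{-13/5}\Big)[V,V]_M\Big).
\]
The sum over $q$ is less than $0.0275$. The ranges $\lfloor y\rfloor=1,2,3,4,5$ and $y\ge9$ contribute about
\[
2.4289,\quad3.8693,\quad3.1534,\quad3.7788,\quad0.1348,\quad0.6480
\]
to $[V,V]_M$, which is less than $14.014$. Only the last two ranges affect the other brackets, and they give $[U,U]_M<0.1187$ and $[U,V]_M<0.3045$. The contribution is therefore below $0.309$, and
\begin{equation}\label{eq:S1}
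\Sigma_1<2.541.
\end{equation}

\medskip\noindent\emph{The rest of $\Sigma_2$ and $\Sigma_5$.}
We have $B_y=A_y$ unless $s,s'\le4$ or both are powers of $3$. We split the integrals in \eqref{eq:sigma} into three ranges. Each pair of bounds below refers to $\kappa=2$ and $\kappa=5$, in that order.

First suppose that $y<5$ or $\tau<2$, so that $B_y=A_y+M_y$. For $y<5$ the function $U$ vanishes, and the four displayed matrices contribute less than $148$ and $2.4\cdot10^5$ to $[V,V]_{B^\kappa-A}$. For $y\ge5$ we must have $\max(s,s')\in E_y$ and $B_y=2$. The coefficient of $(V_sV_{s'})^\kappa$ is then $W$ if $s=s'$ and, after symmetrizing, $Z-Y$ otherwise. This case adds less than $0.0093$ and $0.0022$ to $\Sigma_\kappa$. In all, the first range contributes less than $0.028$ and $0.005$.

Now suppose that $y\ge5$ and $\tau\ge2$. If $B_y\ne A_y$, then $\tau\ge3$, so $U$ agrees with $V$. The contribution to $\Sigma_\kappa$ is
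\begin{equation}\label{eq:rest}
\frac Z3\sum_{s,s'}\omega(s,s')\int(B_y^\kappa-A_y)\frac{d\tau}{\tau^{2\beta+2}},\qquad
\omega(s,s')=\frac{(\gamma_s\gamma_{s'})^\kappa\min(s,s')^\beta}{\max(s,s')^{\beta+1}}.
\end{equation}
The second range is $\tau<25$. Here $B_y$ is a step function with at most $25$ jumps, which are read off from its definition. For example, $B_y(1,1)$ takes the values $3,2,3,4,5,6$ starting at $\tau=5,6,7,9,10,11$. Table \ref{Ta:J} bounds the integrals, and it shows that this range contributes less than $0.149$ and $0.175$.

\begin{table}[ht]
\footnotesize
\caption{Upper bounds for $J_\kappa$, which is $2\beta+1$ times the integral in \eqref{eq:rest} over the second range. The column $*$ applies to all pairs of powers of $3$ with $\max(s,s')\ge9$.}
\label{Ta:J}
\begin{tabular}{|c|ccccccccccc|}\hline
$s,s'$&1,1&1,2&2,2&1,3&2,3&3,3&1,4&2,4&3,4&4,4&$*$\\ \hline
$10^3J_2$&10.7&16.6&14.7&49.0&7.0&40.7&18.0&12.2&4.9&12.2&35.1\\
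$10^4J_5$&1.19&2.4&2.0&23.8&0.52&18.8&8.7&3.5&0.46&3.5&16.8\\ \hline
\end{tabular}
\end{table}

The third range is $\tau\ge25$, where $B_y\le1.1\tau$ by \eqref{eq:B}. The sum of $\omega(s,s')$ over the relevant ordered pairs is less than $128$ and $30300$. So by \eqref{eq:rest} this range contributes less than $0.020$ and $0.009$. Adding the three ranges to the contribution of $A_y$, we obtain
\begin{equation}\label{eq:S25}
\Sigma_2<1.273,\qquad\Sigma_5<0.831.
\end{equation}

Finally, Lemma \ref{lem:poly}, with \eqref{eq:E}, \eqref{eq:logs}, \eqref{eq:S1}, and \eqref{eq:S25}, shows that for large $n$ the quantity $n^{-1}\log\#S_\lcm(n)$ is at most
\[
0.1037+0.5663+0.137\cdot2.541+0.054\cdot1.273+0.0115\cdot0.831<1.0965.\qedhere
\]
\end{proof}

\section{The error term}

\begin{theorem}\label{thm:err}
For each $\epsilon>0$,
\[
\log\#S_\lcm(n)=n\log c_l+O_\epsilon\Big(n\exp\big(-(\sqrt2-\epsilon)\sqrt{\log n\log\log n}\,\big)\Big).
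\]
The same holds for $S_\ddiv(n)$, with $c_d$ in place of $c_l$.
\end{theorem}

We use the following result of McNew \cite[Theorem 2.1]{M2}. Suppose a graph has a loop at every vertex, and $v$ is a vertex of degree $d$, with the loop counted once. Then deleting $v$ divides the permanent of the adjacency matrix by at most $1+(d^2-d)/2$. The telescoping sum below, and the separation of small and large prime factors, also come from \cite{M1,M2}.

\begin{proof}
Let $F(x)$ be the logarithm of either count at $\lfloor x\rfloor$. This is a nondecreasing function. For an integer $a\le x$, let $R(a,x)$ be the number of admissible permutations of the integers in $[a,x]$, divided by the number for $(a,x]$. Each neighbor of $a$ in $[a,x]$ is of the form $ac/b$ with integers $1\le b\le c\le x/a$. So McNew's result gives
\[
F(x)=\sum_{a\le x}\log R(a,x),\qquad1\le R(a,x)\le(x/a)^4.
\]

For $y=2,4,8,\dots$, let $D_y(x)$ be the part of this sum with $x/y<a\le2x/y$. Write $a=dr$, where from now on $d$ has only prime factors at most $y$, and $r$ has only prime factors above $y$. Adjacent integers in $(x/y,x]$ have the same $r$, so $R(dr,x)=R(d,x/r)$. Hence
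\[
D_y(x)=\sum_r\Lambda(x/r),\qquad\Lambda(t)=\sum_{t/y<d\le2t/y}\log R(d,t).
\]
Put $\zeta(\sigma,y)=\sum_dd^{-\sigma}$ and $\Pi=1/\zeta(1,y)$. For $3/4\le\sigma<1$, we have
\begin{equation}\label{eq:Lam}
\Lambda(t)\ll(t/y)^\sigma\zeta(\sigma,y)\log y,\qquad
0\le\lambda_y:=\Pi\int_0^\infty\Lambda(t)\frac{dt}{t^2}\le\frac{4\log y}y,
\end{equation}
the first estimate by Rankin's method.

We claim that the number of $r$ in an interval of positive reals of length $h\ge1$ is
\begin{equation}\label{eq:sieve}
\Pi h+O\big(h^\sigma y^{1-\sigma}\zeta(\sigma,y)\big).
\end{equation}
This is trivial if $h<y$. Otherwise we use Brun's combinatorial sieve (see \cite[Chapter 6]{FI}). Restrict inclusion-exclusion to those $d=p_1\cdots p_k$, with $p_1>\dots>p_k$, such that $p_1\cdots p_m\le h/y$ for every odd $m\le k$. This gives an upper bound, and imposing the condition for even $m$ gives a lower bound. In both cases every $d$ used is at most $h$, and every squarefree $d\le h/y$ is used. So the error is
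\[
\ll\sum_{d\le h}1+h\sum_{d>h/y}\frac1d\le\big(h^\sigma+h(h/y)^{\sigma-1}\big)\zeta(\sigma,y),
\]
which proves \eqref{eq:sieve}.

Let $n$ be large, and put $\mathcal L=\sqrt{\log n\log\log n}$ and $\delta=e^{-2\mathcal L}$. Suppose $n/2\le x\le n$ and $y\le1/\delta$, and choose
\[
1-\sigma=\min\Big\{\frac14,\frac{\log\log n}{2\log y}\Big\}.
\]
Let $N(w)$ count the $r$ in $[w,we^\delta]$, an interval of length $h=w(e^\delta-1)$. Since $\Lambda(t)=0$ for $t<1$,
\begin{equation}\label{eq:avg}
\frac1\delta\int_0^\delta D_y(xe^v)\,dv=\frac1\delta\int_0^x\Lambda(x/w)N(w)\frac{dw}w.
\end{equation}
Replacing $N(w)$ by $\Pi h$ gives the main term $\lambda_yx(e^\delta-1)/\delta$. For the error, we have
\[
\frac1\delta\int_0^x|N(w)-\Pi h|\frac{dw}{w^{1+\sigma}}\ll\delta^{\sigma-1}y^{1-\sigma}\zeta(\sigma,y)\log n.
\]
Indeed, \eqref{eq:sieve} handles $h\ge1$. The range $h<1$ contributes
\[
\ll\sum_{r\le2/\delta}r^{-\sigma}+\int_0^{1/\delta}w^{-\sigma}dw\ll\frac{\delta^{\sigma-1}}{1-\sigma}\ll\delta^{\sigma-1}\log n.
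\]
So by \eqref{eq:Lam}, the error in \eqref{eq:avg} is
\begin{equation}\label{eq:err}
\ll\frac xy\Big(\frac{\delta x}{y^2}\Big)^{\sigma-1}\zeta(\sigma,y)^2(\log n)^2.
\end{equation}

By convexity, $p^{1-\sigma}\le1+y^{1-\sigma}\log p/\log y$ for $p\le y$. Since $y^{1-\sigma}\le\sqrt{\log n}$, Mertens' estimates give $\log\zeta(\sigma,y)\ll\sqrt{\log n}=o(\mathcal L)$. Also $\delta x/y^2=n^{1-o(1)}$, uniformly in $y$. Moreover,
\[
\log y+(1-\sigma)\log n\ge\sqrt2\,\mathcal L.
\]
This is clear if $\sigma=3/4$, and otherwise it is the AM--GM inequality. Thus \eqref{eq:err} is at most $n\exp(-(\sqrt2-o(1))\mathcal L)$.

Now sum over the $O(\mathcal L)$ powers of two $y\le1/\delta$. The omitted values of $a$ contribute $O(n\delta\mathcal L)$ to $F$, and by \eqref{eq:Lam} the omitted $\lambda_y$ have sum $O(\delta\mathcal L)$. With $\lambda=\lambda_2+\lambda_4+\lambda_8+\cdots$, we obtain
\[
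\frac1\delta\int_0^\delta F(xe^v)\,dv=\lambda x+O_\epsilon\big(ne^{-(\sqrt2-\epsilon)\mathcal L}\big).
\]
By monotonicity, $F(n)$ lies between the values of the left side at $x=ne^{-\delta}$ and $x=n$. So $F(n)$ equals $\lambda n$ with the stated error, and $\lambda$ is necessarily $\log c_l$ or $\log c_d$, according to the family.
\end{proof}

\end{document}
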